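# The stochastic wave equation in high dimensions: the density need not be smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems of stochastic wave equations on $\mathbb R^d$ with zero initial data. Each coordinate is driven by its own additive Gaussian noise, which is white in time, and smooth and homogeneous in space. For $d\le 3$ and smooth coefficients with bounded derivatives, such systems are known to have $C^\infty$ densities. We prove that this fails for every $d\ge 11$. There are arbitrarily small drifts, bounded together with all their derivatives, for which neither $u(t,x)$ nor its first coordinate has a density of class $C^r$ near the origin. Here $r$ depends only on $d$, and $t$ ranges over a residual set containing any prescribed countable set. The proof builds a cascade of focusing waves that occurs with polynomial probability and cancels the noise at the point of observation.

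**Keywords:** stochastic wave equation; densities; ellipticity; Malliavin calculus; focusing.

**MSC:** Primary 60H15, 60H07; Secondary 35L71, 60G30.

## 1 Introduction

This paper concerns the law of the solution $u=(u_1,\dots,u_m)$ of the system
$$
\Box u_i(t,x)=b_i(u(t,x))+\dot F_i(t,x),\qquad u_i(0,x)=\partial_tu_i(0,x)=0,\qquad i=1,\dots,m, \tag{1.1}
$$
where $(t,x)\in\,]0,\infty[\times\mathbb R^d$ and $\Box=\partial_t^2-\Delta$. The $F_i$ are independent copies of a Gaussian noise, white in time and spatially homogeneous. The diffusion matrix is the identity, so the system is uniformly elliptic.

We use the random field solution of Conus and Dalang [3]. Let $G$ be the fundamental solution of $\Box$, with $\mathcal FG(t)(\xi)=\sin(t|\xi|)/|\xi|$. Then (1.1) means
$$
u=z+G*b(u),\qquad z_i(t,x)=\int_0^t\!\!\int_{\mathbb R^d}G(t-s,x-y)\,F_i(ds,dy), \tag{1.2}
$$
where $(G*S)(t)=\int_0^tG(t-s)*S(s)\,ds$.

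For $d\le3$, $G$ is a nonnegative measure. Malliavin calculus then shows that ellipticity and smooth coefficients with bounded derivatives produce a $C^\infty$ density. See [9, 11, 13] for a single equation, and [4, 12] for systems, where this fact underlies the study of hitting probabilities. For $d\ge4$, $G$ is not a measure. Sanz-Solé and Süß [14] proved that the solution of a single equation belongs to $\mathbb D^{1,2}$ in every dimension, and that it has a density when the noise is additive. In [15] they obtained a density in a Besov space of order less than one for elliptic multiplicative noise. These papers leave open whether ellipticity and smooth coefficients still force a smooth density.

Our main result, Theorem 5.1, shows that for systems they do not. Let $d\ge11$ and $m\ge4d+7$, and let the spatial covariance be, for instance, $e^{-|x|^2}$. Then every neighbourhood of $0$ in $C_b^\infty$ contains a drift $b$ for which the densities of $u(t,x)$ and of $u_1(t,x)$ exist but are not of class $C^r$ near the origin. The integer $r$ depends only on $d$, and the conclusion holds for a residual set of times, which may be required to contain any given countable set. In particular, $u_1(t,x)$ is not a non-degenerate element of $\mathbb D^\infty$, since such variables have smooth densities [10]. We know of no earlier example of this kind for an elliptic SPDE. The loss of regularity found in [8] for equations with smooth bounded coefficients relies on degenerate noise.

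The focusing mechanism is due to Tao [17]. For $d\ge11$ he constructed a deterministic system $\Box u=b(u)$, with all derivatives of $b$ bounded, that has a blowing-up solution. His solution is a sum of truncated free waves, each generating the next at a smaller scale. We borrow this ansatz and the exponents $3/2$ and $5/2$. Reaching a prescribed configuration through the support of the noise is also a familiar step; see for instance [7]. It gives positive probability, but no lower bound in terms of the final scale.

Three further ingredients are needed.

- **A polynomial lower bound on the probability.** We do not prove that the cascade is stable. At each stage the accumulated random error is nearly a polynomial of fixed degree. We select a likely value of that polynomial by the pigeonhole principle, and fit the next piece of the drift to it.
- **Cancellation of the noise.** The last wave acts as a linear feedback of gain $-1$ on another coordinate, and forces its value at the focus into a tiny interval.
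- **Positivity.** A rare concentration need not destroy smoothness, because other events could compensate for it. We therefore let the cascade act on two conditionally independent copies. The characteristic function of their difference is nonnegative, which rules out compensation.

Section 2 describes the noise and the solution, and proves that the density exists. Section 3 is deterministic and contains the estimates for one focusing wave. Section 4 constructs a finite cascade. In Section 5 we combine infinitely many cascades and prove the theorem.

Constants denoted by $C$ may change from line to line. In Sections 3 and 4 they depend only on $d$, unless a subscript indicates otherwise.

## 2 Preliminaries

We write $\mathbb B_a$ for the closed ball of radius $a$ about $0$ in $\mathbb R^d$. The space $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives.

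The noises are centred and Gaussian, with
$$
\mathbb E[F_i(\varphi)F_j(\psi)]=\delta_{ij}\int_0^\infty\!\!\iint\varphi(t,x)f(x-y)\psi(t,y)\,dx\,dy\,dt,\qquad f(x)=\int e^{ix\cdot\xi}\mu(d\xi).
$$
Throughout, the symmetric nonnegative measure $\mu$ satisfies:

**(H1)** $\int(1+|\xi|)^k\mu(d\xi)<\infty$ for every $k\in\mathbb N$.

**(H2)** The support of $\mu$ has an interior point.

The covariance $f(x)=e^{-|x|^2}$ satisfies these assumptions, as well as those made on the noise in [3, 14].

By (H1) and Kolmogorov's criterion, $z$ has a version for which all $\partial_x^\alpha z$ and $\partial_t\partial_x^\alpha z$ are continuous. Set $N=d+400$. For $T>0$, let $\mathcal C_T$ be the separable Banach space of functions $h$ on $[0,T]\times\mathbb B_{T+1}$ for which $\partial_th$ and $\partial_x^\alpha h$, $|\alpha|\le N$, are continuous. The norm $|h|_T$ is the largest of the suprema of these derivatives.

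**Lemma 2.1.** *Let $h$ be a smooth real function on $[0,T]\times\mathbb R^d$ that vanishes near $t=0$. Then $\mathbb P(|z_1-h|_T\le\eta)>0$ for every $\eta>0$.*

*Proof.* The functions $f*\varphi$, with $\varphi\in C_0^\infty(\mathbb R^d)$, are dense in $C^\infty(\mathbb R^d)$. Indeed, a compactly supported distribution annihilating them has an entire Fourier transform that vanishes on the support of $\mu$, so it is zero by (H2).

Hence $\Box h$ is a limit in $C([0,T];C^\infty(\mathbb R^d))$ of finite sums $k=\sum_ja_j(t)(f*\varphi_j)(x)$, and $G*k\to h$ in $\mathcal C_T$. Since $(G*k)(t,x)=\mathbb E[z_1(t,x)F_1(\sum_ja_j\varphi_j)]$, each $G*k$ belongs to the Cameron–Martin space of $z_1$. The support of a centred Gaussian measure on a separable Banach space is the closure of its Cameron–Martin space [1, Theorem 3.6.1]. $\square$

Let $K=K_T=\{(t,x):0\le t\le T,\ |x|\le T-t\}$ be the backward light cone of $(T,0)$. By finite speed of propagation, the restriction of $G*S$ to $K$ depends only on the restriction of $S$ to $K$.

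The first part of the next lemma is the construction of [3], carried out coordinatewise. The second part allows us to compute the solution pathwise.

**Lemma 2.2.** *Let $b\in C_b^\infty(\mathbb R^m;\mathbb R^m)$.*

1. *The iterates $u^{(0)}=0$, $u^{(j+1)}=z+G*b(u^{(j)})$ converge in $L^2(\Omega)$, uniformly on $[0,T]\times\mathbb R^d$ for every $T$. The limit $u$ is $L^2(\Omega)$-continuous and stationary in $x$.*
2. *Fix $T$. Almost surely, every continuous function $\bar u$ on $K$ such that $\bar u=z+G*b(\bar u)$ on $K$ satisfies $\bar u(T,0)=u(T,0)$.*

*Proof.* The iterates are smooth in $x$ and stationary. They and their spatial derivatives are $L^2(\Omega)$-continuous. For a smooth stationary field $Y$, the spectral representation and the bound $|\mathcal FG(t)|\le t$ give
$$
\|(G(t)*Y)(x)\|_{L^2(\Omega)}\le t\,\|Y(0)\|_{L^2(\Omega)}. \tag{2.1}
$$
Since $b$ is Lipschitz, part 1 follows by the usual iteration.

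Plancherel's theorem and finite speed of propagation give
$$
\|(G*S)(t)\|_{L^2(\mathbb B_{T-t})}\le T\int_0^t\|S(s)\|_{L^2(\mathbb B_{T-s})}\,ds.
$$
Thus, whenever $\bar u$ exists, $u^{(j)}(t)\to\bar u(t)$ in $L^2(\mathbb B_{T-t})$ for every $t<T$.

The average of $u^{(j)}(T-\epsilon,\cdot)$ over $\mathbb B_\epsilon$ converges in $L^2(\Omega)$ to a random vector $a_\epsilon$. Moreover, $a_\epsilon\to u(T,0)$ in $L^2(\Omega)$ as $\epsilon\to0$. Pass to almost surely convergent subsequences in both limits. On the resulting event of probability one, $a_\epsilon$ is the average of $\bar u(T-\epsilon,\cdot)$ over $\mathbb B_\epsilon$, and this tends to $\bar u(T,0)$. $\square$

The existence of the density follows from the short-time argument of [5, 6, 15], which we include for completeness.

**Proposition 2.3.** *For $b\in C_b^\infty$, $t>0$ and $x\in\mathbb R^d$, the law $\nu$ of $u(t,x)$ is absolutely continuous.*

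*Proof.* Remove from $u(t,x)$ the part of the drift integral over $[t-\epsilon,t]$, and let $\nu_\epsilon$ be the law of what remains. By (2.1), the removed term is $O(\epsilon^2)$ in $L^2(\Omega)$. The noise on $[t-\epsilon,t]$ is independent of the past. Hence, for small $\epsilon$, $\nu_\epsilon$ has a Gaussian convolution factor with covariance at least $c\epsilon^3I$, where $c>0$.

Let $n_\delta$ be the centred Gaussian density with covariance $\delta^2I$. Comparing $\nu$ with $\nu_\epsilon$ gives
$$
\|\nu*(n_\delta-n_{\delta/2})\|_{L^1}\le C\epsilon^2\delta^{-1}+C\delta\epsilon^{-3/2}.
$$
For $\epsilon=\delta^{4/7}$ this is $O(\delta^{1/7})$. Therefore $\nu*n_{2^{-j}}$ converges in $L^1$, and its limit is a density of $\nu$. $\square$

## 3 Focusing waves and their perturbations

From now on, $d\ge11$. In this section and the next, $T$ is fixed and we use the coordinates
$$
X=(\tau,x),\qquad \tau=T-t.
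$$
Thus $X=0$ is the tip of $K$. The symbol $\nabla$ denotes the space-time gradient. Set $Q_\ell=[0,4\ell]\times\mathbb B_{4\ell}$ and
$$
[h]_\ell=\sup_{0\le\tau\le4}\|h(\ell\tau,\ell\,\cdot)\|_{H^N(\mathbb B_4)},\qquad
\|h\|_\lambda=\sup_{\tau\ge0}\|\nabla h_\lambda(\tau,\cdot)\|_{H^N(\mathbb R^d)},\qquad h_\lambda(X)=h(\lambda X).
$$
The second norm is used only for compactly supported $h$ such that $\nabla h$ is continuous in $\tau$ with values in $H^N$. We write $\Pi_jh$ for the Taylor polynomial of degree $j$ of $h$ at $X=0$.

**Lemma 3.1.** *We have $\sup|h|+\lambda\sup|\nabla h|\le C\|h\|_\lambda$. Suppose in addition that $\ell'\le\lambda$ and $\Box h=0$ for $\tau\le4\ell'$. Then*
$$
\sup_{Q_{\ell'}}|\partial^\alpha h|\le C\lambda^{-|\alpha|}\|h\|_\lambda\quad(|\alpha|\le401),\qquad
[h-\Pi_jh]_{\ell'}\le C(\ell'/\lambda)^{j+1}\|h\|_\lambda\quad(0\le j\le400).
$$

*Proof.* We may take $\lambda=1$ and $\|h\|_1=1$. Sobolev's inequality bounds $h(\tau,\cdot)$ in $L^{2d/(d-2)}$, hence in $H^{N+1}$ on every unit ball. This gives the first claim.

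Where $\Box h=0$, we can replace $\partial_\tau^2$ by $\Delta$. So all space-time derivatives of orders $1,\dots,N+1$ are bounded in $L^2(\mathbb R^d)$, and those of order less than $401+d/2$ are bounded pointwise.

Consider a spatial derivative of order $i$ in $[h-\Pi_jh]_{\ell'}$. If $i\le j$, Taylor's formula bounds its contribution by $C\ell'^{\,j+1}$. If $j<i<401+d/2$, the pointwise bound gives $C\ell'^{\,i}$. Otherwise the $L^2$ bound gives $C\ell'^{\,i-d/2}\le C\ell'^{\,401}$. $\square$

Let $\ell$ be sufficiently small in terms of $d$, with $10\ell\le\min(T,1)$. Put
$$
\lambda=\ell^{5/2},\qquad R=\ell/\lambda=\ell^{-3/2},\qquad \omega=(\ell\lambda)^{-1}R^{-(d-1)/2}.
$$
The assumption $d\ge11$ enters through the inequality
$$
\omega\le\ell^4. \tag{3.1}
$$

Let $\pi$ be one of the functions $1,\tau,x_1,\dots,x_d$. Multiply its Cauchy data at $\tau=0$ by a fixed smooth cutoff, supported in $\mathbb B_3$ and equal to $1$ on $\mathbb B_2$. Let $\varphi^\pi$ be the solution of $\Box\varphi^\pi=0$ with these data. It equals $\pi$ on $[0,1]\times\mathbb B_1$ and vanishes for $|x|\ge\tau+3$. The standard decay estimate for smooth compactly supported data [16, Chapter I] gives
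$$
|\partial^\alpha\varphi^\pi(\tau,x)|\le C_\alpha(1+\tau)^{-(d-1)/2}.
$$
By conservation of energy, $\|\nabla\varphi^\pi(\tau)\|_{H^N}\le C$, and hence $\|\varphi^\pi(\tau)\|_{H^N}\le C(1+\tau)$.

Fix a smooth function $\theta$, equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$. Define
$$
W^\pi(X)=\theta(\tau/\ell)\,\varphi^\pi(X/\lambda).
$$
Then
$$
\|W^\pi\|_\lambda\le C,\qquad W^\pi(X)=\pi(X/\lambda)\ \text{ on }[0,\lambda]\times\mathbb B_\lambda. \tag{3.2}
$$
Moreover $W^\pi=G*\big(\omega\Sigma^\pi(\cdot/\ell)\big)$, where, for $Y=(Y_0,\dots,Y_d)$,
$$
\Sigma^\pi(Y)=R^{(d-1)/2}\Big[2\theta'(Y_0)(\partial_\tau\varphi^\pi)(RY)+R^{-1}\theta''(Y_0)\varphi^\pi(RY)\Big].
$$
This function is supported in $[1,2]\times\mathbb B_{5/2}$ and satisfies $|\partial^\alpha\Sigma^\pi|\le C_\alpha R^{|\alpha|}$.

The drift has no direct access to the position $X$, so it must read $X$ from the solution. Call a polynomial map $P:\mathbb R^{1+d}\to\mathbb R^{1+d}$ *admissible* if it has degree at most $400$ and all coefficients of $P-\mathrm{id}$ have modulus at most $\eta_0$. Here $\eta_0=\eta_0(d)\le1/4$ is fixed so that $P-\mathrm{id}$ and its differential have norm at most $1/100$ on $\{|Y|\le10\}$.

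An admissible $P$ is a diffeomorphism from $\{|Y|<10\}$ onto its image. Set $\Phi_P^\pi=\Sigma^\pi\circ P^{-1}$, extended by zero. Uniformly in $P$,
$$
|\partial^\alpha\Phi_P^\pi|\le C_\alpha R^{|\alpha|},\qquad \operatorname{supp}\Phi_P^\pi\subset[0.99,2.01]\times\mathbb B_{2.51}. \tag{3.3}
$$

A *chart at scale $\ell$ with model $P$* is a map $V:Q_\ell\to\mathbb R^{1+d}$, continuous in $\tau$ with values in $H^N$, such that
$$
[V-P(\cdot/\ell)]_\ell\le\ell^{12/5}. \tag{3.4}
$$
To a chart we associate the sources
$$
S^\pi=\omega\,\Phi_P^\pi(V)\,\mathbf 1_{Q_\ell}. \tag{3.5}
$$
By (3.3) and (3.4), they are supported in $[0.9\ell,2.1\ell]\times\mathbb B_{3\ell}$.

**Lemma 3.2.** *For every chart, $\|G*S^\pi-W^\pi\|_\lambda\le C\ell^{3/20}$.*

*Proof.* For $\Psi$ supported in $Q_1$, put $\langle\Psi\rangle=\sup_\tau\|\Psi(\tau,\cdot/R)\|_{H^N(\mathbb R^d)}$. Rescale by $\lambda$ and apply the energy inequality on a time interval of length $4R$. Since $\lambda^2\omega R=R^{-(d-1)/2}$, we obtain
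$$
\big\|G*\big(\omega\Psi(\cdot/\ell)\big)\big\|_\lambda\le CR^{-(d-1)/2}\langle\Psi\rangle. \tag{3.6}
$$

Write $S^\pi=\omega(\Sigma^\pi+D^\pi)(\cdot/\ell)$ and $\rho(Y)=V(\ell Y)-P(Y)$. On $Q_1$,
$$
D^\pi=\int_0^1(\nabla\Phi_P^\pi)(P+a\rho)\cdot\rho\,da.
$$
A spatial derivative of order $j\le N$ of the integrand is a sum of terms of the form
$$
(\partial^\beta\Phi_P^\pi)(P+a\rho)\ \partial^{\alpha_0}\rho\ \prod_{i\ge1}\partial^{\alpha_i}(P+a\rho),\qquad|\beta|\le j+1,\quad\sum_{i\ge0}|\alpha_i|=j.
$$
At most one $|\alpha_i|$ exceeds $N/2$. Since $N>d$, the $H^N(\mathbb B_4)$ norm controls the suprema of the derivatives of order at most $N/2$. By (3.3) and (3.4), each term therefore has $L^2(\mathbb B_4)$ norm at most $CR^{j+1}\ell^{12/5}$. Rescaling gives
$$
\langle D^\pi\rangle\le CR^{d/2+1}\ell^{12/5}. \tag{3.7}
$$
Now apply (3.6), and note that $R^{3/2}\ell^{12/5}=\ell^{3/20}$. $\square$

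The next lemma shows that the potential $S^1$, which corresponds to $\pi=1$, almost erases the value of a solution at the tip.

**Lemma 3.3.** *There is $\eta_1=\eta_1(d)>0$ with the following property. For every chart and every real $h\in\mathcal C_T$ with $|h|_T\le\eta_1$, there is a continuous function $y$ on $[0,T]\times\mathbb B_{T+1}$ such that*
$$
y=h-G*(S^1y),\qquad|y|\le1,\qquad|y(0)|\le\ell^{1/10}.
$$

*Proof.* Put $Lw=G*(S^1w)$. Consider the Banach space of functions supported in $[0,4\ell]\times\mathbb B_{8\ell}$, with norm $\|\cdot\|_\lambda$, and let $w$ belong to it. The inequalities of Sobolev and Hölder give $\|w_\lambda(\tau)\|_{H^N(\mathbb B_{3R})}\le CR\|w\|_\lambda$. Since $\Sigma^1(\cdot/R)$ has bounded derivatives,
$$
\langle\Sigma^1w(\ell\,\cdot)\rangle\le CR\|w\|_\lambda.
$$
By Leibniz' rule, placing the factor of lower order in $L^\infty$,
$$
\langle D^1w(\ell\,\cdot)\rangle\le C\langle D^1\rangle\|w\|_\lambda.
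$$
Thus (3.6) and (3.7) yield
$$
\|Lw\|_\lambda\le C\big(R^{(3-d)/2}+\ell^{3/20}\big)\|w\|_\lambda\le C\ell^{3/20}\|w\|_\lambda. \tag{3.8}
$$

On $Q_R$, the function $(h-h(0))_\lambda$ and its spatial derivatives up to order $N$ are bounded by $C\ell|h|_T$. Also $\langle\Sigma^1+D^1\rangle\le CR^{d/2}$. Hence (3.6) gives
$$
\|L(h-h(0))\|_\lambda\le CR^{1/2}\ell\,|h|_T=C\ell^{1/4}|h|_T.
$$
Together with Lemma 3.2, this shows that $\|Lh-h(0)W^1\|_\lambda\le C\ell^{3/20}|h|_T$.

By (3.8), we can define $w=-(I+L)^{-1}Lh$, and
$$
\|w+h(0)W^1\|_\lambda\le C\ell^{3/20}|h|_T.
$$
The function $y=h+w$ solves the equation. Lemma 3.1 and (3.2) give $|y|\le C|h|_T$. Since $W^1(0)=1$, they also give $|y(0)|\le C\ell^{3/20}|h|_T$. It remains to take $\eta_1$ small. $\square$

## 4 A cascade with polynomial probability

In this section the unknown is $v=(v^0,v^1,v^2,v^3)\in(\mathbb R^{1+d})^4$. We call the $v^k$ *blocks* and read their indices modulo $4$. The symbol $\equiv$ denotes congruence modulo $4$, and $v_0^k$ is the first coordinate of $v^k$. Let $\mathbf z=(z^0,\dots,z^3)$ consist of $4(d+1)$ independent copies of $z_1$.

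We shall prove the following.

**Proposition 4.1.** *There is an integer $M=M(d)$ with the following property. For all $T>0$, $\delta\in\,]0,1[$ and $J\in\mathbb N$, there exist $\varepsilon\in\,]0,\delta[$, an event $E\in\sigma(\mathbf z)$, and functions $B\in C_b^\infty(\mathbb R^{4(d+1)};\mathbb R^{4(d+1)})$ and $g\in C_b^\infty(\mathbb R^{4(d+1)};\mathbb R)$ such that:*

1. *$\|B\|_{C^J}+\|g\|_{C^J}\le\delta$, and both functions vanish on $\{|v|\le1\}$.*
2. *$\mathbb P(E)\ge\varepsilon^M$.*
3. *On $E$, the equation $\bar v=\mathbf z+G*B(\bar v)$ has a continuous solution on $K$. It satisfies $|\bar v|\le1$ for $t\le T/4$, and $|\bar v|\le\delta$ at the tip.*
4. *On $E$, for every real $h\in\mathcal C_T$ with $|h|_T\le\eta_1$, the equation $\bar y=h+G*(g(\bar v)\bar y)$ has a continuous solution on $K$. It satisfies $|\bar y|\le1$, and $|\bar y|\le\varepsilon$ at the tip.*

The proof has two steps. We first construct a sequence of waves, together with events on which each wave provides a chart for the next. We then show that the sum of these waves solves an autonomous equation.

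Let $\ell_0$ be small. Its size may depend on $d,T,\delta,J$, but never on the index of a stage. Define
$$
\ell_{k+1}=\ell_k^{2.52},\qquad\kappa_k=\ell_k^{-2.54},\qquad a_k=\kappa_k\ell_k,\qquad e_k=\kappa_{k-1}\ell_k,\qquad A_k=\kappa_k\lambda_{k-1}.
$$
Here $\lambda_k,R_k,\omega_k,W_k^\pi$ are the objects of Section 3 for $\ell=\ell_k$. Direct computation and (3.1) give
$$
\begin{gathered}
a_k=\ell_k^{-1.54}\ge R_k,\qquad e_{k+1}=\lambda_k/\ell_{k+1}=\ell_k^{-0.02},\qquad A_{k+1}=\ell_k^{-3.9008}\le\ell_{k+1}^{-1.6},\\
A_{k+1}\omega_k\le\ell_k^{0.09},\qquad\kappa_k\ell_{k+2}\le\ell_k^3,\qquad\kappa_k\ell_{k+4}\le\ell_{k+4}^{0.93}.
\end{gathered} \tag{4.1}
$$
Boldface collects the $d+1$ choices $\pi=\tau,x_1,\dots,x_d$. For example, $\mathbf W_k(X)=X/\lambda_k$ near $0$.

The first two waves are supplied by the noise. Fix a smooth $\beta:\mathbb R\to[0,1]$, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,\infty[$. Put
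$$
U_0=\beta(8t/T-3)\,\kappa_0X,\qquad U_1=\beta(8t/T-2)\,\kappa_1X,\qquad\tilde z=\mathbf z-(U_0,U_1,0,0).
$$
Note that $U_1$ is fully switched on before $U_0$ starts. By Lemma 2.1, the event
$$
E_1=\{|\tilde z|_T\le\ell_1\}
$$
has positive probability. Once $U_0,\dots,U_k$ have been defined, set
$$
V_k=\tilde z^k+\sum_{0\le j\le k,\ j\equiv k}U_j.
$$

**Lemma 4.2.** *There are an integer $M_1=M_1(d)$, events $E_1\supset E_2\supset\cdots$ in $\sigma(\mathbf z)$, deterministic admissible polynomials $P_k$, and deterministic vectors $c_k\in\mathbb R^{1+d}$ with $|c_k|\le1$, such that the following hold for all $k\ge1$.*

*(a) On $E_k$, the map $V_k/a_k$ is a chart at scale $\ell_k$ with model $P_k$.*

*(b) Let $S_k^\pi$ be its sources (3.5), and define*
$$
U_{k+1}=A_{k+1}\,G*(\mathbf S_k-c_kS_k^1). \tag{4.2}
$$
*Then, on $E_{k+1}$,*
$$
|U_{k+1}(0)|\le\ell_{k+1},\qquad\|U_{k+1}/A_{k+1}-\mathbf W_k\|_{\lambda_k}\le\ell_k^{1/8}. \tag{4.3}
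$$

*(c) $\mathbb P(E_{k+1})\ge\ell_{k+1}^{M_1}\,\mathbb P(E_k)$.*

*Proof.* Take $P_1=\mathrm{id}$. On $E_1$ we have $[\tilde z^1/a_1]_{\ell_1}\le C\ell_1^{2.54}$, so (a) holds for $k=1$. Suppose that $E_k$ and $P_k$ have been constructed.

*Choice of $c_k$.* By Lemmas 3.1 and 3.2, on $E_k$ we have $(G*S_k^1)(0)\in[1/2,2]$, and the random vector
$$
\hat c=\frac{(G*\mathbf S_k)(0)}{(G*S_k^1)(0)}
$$
satisfies $|\hat c|\le C\ell_k^{3/20}$. Cover this ball by at most $\ell_{k+1}^{-3(d+1)}$ cubes of side $\ell_{k+1}^3$. For one of the cubes, the event $E_k'\subset E_k$ on which $\hat c$ lies in it has probability at least $\ell_{k+1}^{3(d+1)}\mathbb P(E_k)$. Choose $c_k$ in the intersection of that cube with the ball.

On $E_k'$,
$$
|U_{k+1}(0)|\le2A_{k+1}|\hat c-c_k|\le C\ell_{k+1}^{1.4}\le\ell_{k+1}.
$$
The second bound in (4.3) follows from Lemma 3.2, (3.2) and $|c_k|\le C\ell_k^{3/20}$.

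*Choice of $P_{k+1}$.* On $E_k'$, consider the random polynomial
$$
\hat P(Y)=a_{k+1}^{-1}\Big[(\Pi_{400}U_{k+1})(\ell_{k+1}Y)+(V_{k+1}-U_{k+1})(0)\Big].
$$
Its constant term is $V_{k+1}(0)/a_{k+1}$, which has modulus at most $\ell_0$. The function $U_{k+1}/A_{k+1}-\mathbf W_k$ solves the free wave equation for $\tau<0.9\ell_k$, and $A_{k+1}\ell_{k+1}/\lambda_k=a_{k+1}$. By Lemma 3.1 and (4.3), the remaining coefficients of $\hat P-\mathrm{id}$ are at most $C\ell_k^{1/8}$. Hence $\hat P$ is admissible.

Lemma 3.1 also gives
$$
a_{k+1}^{-1}[U_{k+1}-\Pi_{400}U_{k+1}]_{\ell_{k+1}}\le C(\ell_{k+1}/\lambda_k)^{400}=C\ell_k^8\le C\ell_{k+1}^3.
$$
For an earlier wave $U_j$ in the same block, we have $j\le k-3$ and
$$
[U_j-U_j(0)]_{\ell_{k+1}}\le C\kappa_j\ell_{k+1}.
$$
For $j\ge2$ this follows from (4.3) and Lemma 3.1 with Taylor degree zero. For $j\le1$ it is immediate. Likewise $[\tilde z-\tilde z(0)]_{\ell_{k+1}}\le C\ell_{k+1}$. By (4.1), the sum of these contributions is at most $C\ell_{k+1}^{0.93}$. After division by $a_{k+1}$ we obtain
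$$
[V_{k+1}/a_{k+1}-\hat P(\cdot/\ell_{k+1})]_{\ell_{k+1}}\le C\ell_{k+1}^{2.47}. \tag{4.4}
$$

Let $M_0$ be the number of coefficients of a polynomial map of $\mathbb R^{1+d}$ of degree $400$. Cover the admissible polynomials by at most $\ell_{k+1}^{-3M_0}$ cubes of side $\ell_{k+1}^3$ in the space of coefficients. Choose a cube that is most likely for $\hat P$ on $E_k'$. Let $E_{k+1}\subset E_k'$ be the event that $\hat P$ lies in it, and let $P_{k+1}$ be any admissible polynomial in it.

Replacing $\hat P$ by $P_{k+1}$ in (4.4) adds at most $C\ell_{k+1}^3$. The total is less than $\ell_{k+1}^{12/5}$, which proves (a) for $k+1$. Finally, (c) holds with $M_1=3(M_0+d+1)$. $\square$

Since $\prod_{k=2}^n\ell_k\ge\ell_n^2$, we have $\mathbb P(E_n)\ge\ell_n^{2M_1}\mathbb P(E_1)$. The event $E_1$ does not depend on $n$. We can therefore fix $n\ge4$ so large that
$$
\ell_n\le\mathbb P(E_1),\qquad\ell_n^{1/10}<\delta. \tag{4.5}
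$$
On $E_n$, define the candidate solution by
$$
\bar v^i=\tilde z^i+\sum_{0\le j\le n,\ j\equiv i}U_j,\qquad i=0,1,2,3. \tag{4.6}
$$

For $j\ge2$, the wave $U_j$ vanishes when $\tau\ge3\ell_{j-1}$. By (4.3) and Lemma 3.1, it satisfies $|U_j|\le CA_j$ and $|\nabla U_j|\le C\kappa_j$ everywhere. On $[0,\lambda_{j-1}]\times\mathbb B_{\lambda_{j-1}}$ it also satisfies $|\nabla U_j-\kappa_jI|\le C\kappa_j\ell_{j-1}^{1/8}$. Integrating from the tip and using $|U_j(0)|\le\ell_j$, we get, for $0\le k\le n$,
$$
|V_k(X)-\kappa_kX|\le\frac{\kappa_k\tau}{100}+\ell_0\qquad\text{if }X\in K\text{ and }\tau\le5\ell_k. \tag{4.7}
$$
For $k=0,1$, this follows directly from the definitions.

We now define the drift. Fix $\gamma\in C_0^\infty(]1/4,4[)$ equal to $1$ on $[1/2,3]$. For $1\le k\le n$, set
$$
H_k^\pi(v)=\omega_k\,\gamma\big(v_0^{k-1}/e_k\big)\,\Phi_{P_k}^\pi\big(v^k/a_k\big),
$$
where $\Phi^\pi_{P_k}$ is taken at scale $\ell_k$. The last factor reads the position from block $k$. The factor $\gamma$ uses block $k-1$ to prevent $H_k^\pi$ from acting at the wrong time. Since $a_k\ge R_k$ and $e_k\ge1$, (3.3) gives
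$$
\|H_k^\pi\|_{C^J}\le C_J\,\omega_k. \tag{4.8}
$$

**Lemma 4.3.** *On $E_n$, we have $H_k^\pi(\bar v)=S_k^\pi$ on $K$, for all $\pi$ and $1\le k\le n$.*

*Proof.* Partition $K$ into the slabs
$$
K^0=\{\tau>3\ell_1\},\qquad K^k=\{3\ell_{k+1}<\tau\le3\ell_k\}\quad(1\le k<n),\qquad K^n=\{\tau\le3\ell_n\}.
$$
On $K^k$, all waves $U_j$ with $j\ge k+2$ vanish. For $k\ge1$, it follows from (4.7) and (4.1) that
$$
\bar v^k=V_k,\qquad\bar v^{k-1}=V_{k-1},\qquad|\bar v^{k-2}|\le1\qquad\text{on }K^k. \tag{4.9}
$$
The fourth block is $V_{k+1}$ if $k<n$. If $k=n$, it is $V_{n-3}$, which is bounded by $1$ on $K^n$.

The part of the support of $S_k^\pi$ inside $K$ lies in $K^k$, and there $0.9\le\tau/\ell_k\le2.1$. By (4.7), $\bar v_0^{k-1}/e_k\in[1/2,3]$ at these points. Hence $H_k^\pi(\bar v)=S_k^\pi$ on $K^k$.

It remains to show that $H_j^\pi(\bar v)=0$ on $K^k$ for $j\ne k$. Suppose that this fails at some point. At that point,
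$$
0.99a_j\le\bar v_0^j\le2.01a_j,\qquad e_j/4\le\bar v_0^{j-1}\le4e_j. \tag{4.10}
$$
In particular, both coordinates exceed $1$. On $K^k$ we have $|\bar v|\le C(A_{k+1}+\kappa_1T+1)<a_{k+2}/2$, because $a_{k+2}\ge\ell_k^{-9}$ and $\kappa_1\le\ell_0^{-7}$. Therefore $j\le k+1$.

If $k=0$, then $j=1$. The second condition in (4.10) forces $U_0\ne0$, so $U_1=\kappa_1X$. Then $\bar v_0^1\ge\kappa_1\tau-\ell_1>2.9a_1$, contradicting the first condition.

Let $k\ge1$. By (4.9), neither $j$ nor $j-1$ is congruent to $k-2$. Two cases remain.

*Case $j\equiv k$.* Here $j\le k-4$. By (4.7) and (4.10), $\kappa_k\tau\le Ca_j$ and $\kappa_{k-1}\tau\ge e_j/C$. Thus
$$
\kappa_k/\kappa_{k-1}\le Ca_j/e_j=C\kappa_j/\kappa_{j-1}.
$$
This is impossible for small $\ell_0$, since $\kappa_k/\kappa_{k-1}=\ell_{k-1}^{-3.8608}$.

*Case $j\equiv k+1$.* If $k=n$, then $|\bar v^j|\le1$, a contradiction. If $k<n$, then (4.7) and the second condition in (4.10) give $\kappa_k\tau\le5e_j$. On the other hand, $\kappa_k\tau>3e_{k+1}$, and $e_i\le e_{k+1}/2$ for $i\le k$. So $j=k+1$ and $\tau\le5\ell_{k+1}$. We can now apply (4.7) to $V_{k+1}$, which gives
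$$
\bar v_0^{k+1}\ge0.99\kappa_{k+1}\tau-\ell_0>2.9a_{k+1}.
$$
This contradicts (4.10). $\square$

*Proof of Proposition 4.1.* Take $E=E_n$, $\varepsilon=\ell_n^{1/10}$, and
$$
B^i=\sum_{1\le k<n,\ k+1\equiv i}A_{k+1}\big(\mathbf H_k-c_kH_k^1\big),\qquad g=-H_n^1.
$$
By (4.8) and (4.1),
$$
\|B\|_{C^J}+\|g\|_{C^J}\le C_J\sum_{k\ge1}\ell_k^{0.09}\le\delta
$$
for small $\ell_0$. By (3.3), each $H_k^\pi$ vanishes on $\{|v|\le1\}$. This proves part 1. Part 2 holds with $M=10(2M_1+1)$, by (4.5).

Lemma 4.3, (4.2) and (4.6) show that $\bar v=\mathbf z+G*B(\bar v)$ on $K$. For $t\le T/4$ we have $\bar v=\tilde z$. At the tip, $|\bar v|\le\sum_{j\ge1}\ell_j\le\delta$. This proves part 3.

Finally, $g(\bar v)=-S_n^1$ on $K$, so part 4 follows from Lemma 3.3. $\square$

## 5 Non-smoothness of the density

We can now prove the main result. The densities in its statement exist by Proposition 2.3.

**Theorem 5.1.** *For every $d\ge11$ there is an integer $r=r(d)$ with the following property. Assume (H1) and (H2). Let $m\ge4d+7$, $J\in\mathbb N$ and $\delta>0$, and let $\mathcal T_0\subset\,]0,\infty[$ be countable.*

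*Then there exist $b\in C_b^\infty(\mathbb R^m;\mathbb R^m)$ with $\|b\|_{C^J}\le\delta$, and a residual set $\mathcal T\subset\,]0,\infty[$ containing $\mathcal T_0$, such that the solution of (1.1) satisfies the following for all $t\in\mathcal T$ and $x\in\mathbb R^d$.*

1. *No version of the density of $u_1(t,x)$ is of class $C^r$ in a neighbourhood of $0\in\mathbb R$.*
2. *No version of the density of $u(t,x)$ is of class $C^r$ in a neighbourhood of $0\in\mathbb R^m$.*

*Proof.* By stationarity, we take $x=0$. We may assume $m=4d+7$, since additional coordinates with zero drift only multiply the joint density by a Gaussian density. Enlarging $\mathcal T_0$, we may assume that it is dense. Let $(T_i)_{i\ge1}$ be a sequence in $\mathcal T_0$ in which every element occurs infinitely often.

**Step 1: the drift.** Write $u=(u_1,u_2,\zeta,v)$, with $\zeta\in\mathbb R$ and $v\in\mathbb R^{4(d+1)}$. Correspondingly, $z=(z_1,z_2,z_3,\mathbf z)$. Set
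$$
y_\pm=(u_2\pm u_1)/\sqrt2,\qquad z_\pm=(z_2\pm z_1)/\sqrt2,\qquad\mathcal A=\sigma(z_3,\mathbf z).
$$
The fields $z_+$ and $z_-$ are independent copies of $z_1$, and they are independent of $\mathcal A$.

The coordinate $\zeta$ will select one cascade out of infinitely many. Choose smooth functions $\chi_i$, supported in $2^{-i}\,]3/4,5/4[$ and equal to $1$ on $2^{-i}[7/8,9/8]$. Their supports are disjoint. By Lemma 2.1, the event
$$
\Omega_i=\big\{|z_3-2^{-i}\beta(8t/T_i-1)|_{T_i}\le2^{-i-3}\big\}
$$
has positive probability.

Apply Proposition 4.1 with time $T_i$, order $J+i$, and a tolerance $\delta_i\le\min(2^{-i},\mathbb P(\Omega_i))$. Denote the resulting objects by $\varepsilon_i$, $E^{(i)}$, $B_i$ and $g_i$. By taking the $\delta_i$ small enough, we ensure that the series
$$
\mathsf B(\zeta,v)=\sum_i\chi_i(\zeta)B_i(v),\qquad\mathsf g(\zeta,v)=\sum_i\chi_i(\zeta)g_i(v)
$$
converge in $C_b^\infty$, with $C^J$ norms as small as we wish.

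Fix $\psi\in C_0^\infty(\mathbb R)$ with $\psi(y)=y$ for $|y|\le1$. We define $b$ by requiring that (1.2) read
$$
\zeta=z_3,\qquad v=\mathbf z+G*\mathsf B(\zeta,v),\qquad y_\pm=z_\pm+G*\big(\mathsf g(\zeta,v)\psi(y_\pm)\big). \tag{5.1}
$$
Then $b\in C_b^\infty$, and we can arrange that $\|b\|_{C^J}\le\delta$.

Each Picard iterate of $(\zeta,v)$ is $\mathcal A$-measurable. The iterates of $y_+$ and $y_-$ are obtained by applying the same functional to $(z_3,\mathbf z,z_+)$ and to $(z_3,\mathbf z,z_-)$. Passing to the limit, we see that $y_+(t,0)$ and $y_-(t,0)$ are *independent and identically distributed given $\mathcal A$*.

**Step 2: concentration.** The event $\Omega_i'=\Omega_i\cap E^{(i)}$ belongs to $\mathcal A$. By independence,
$$
\mathbb P(\Omega_i')\ge\varepsilon_i^{M+1}. \tag{5.2}
$$
On this event, let $\bar v$ be given by Proposition 4.1. We claim that, on $K_{T_i}$,
$$
\mathsf B(z_3,\bar v)=B_i(\bar v),\qquad\mathsf g(z_3,\bar v)=g_i(\bar v).
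$$
For $t\le T_i/4$, all these terms vanish because $|\bar v|\le1$. For $t\ge T_i/4$, we have $\chi_i(z_3)=1$, and all the other cutoffs vanish.

Suppose in addition that $|z_\pm|_{T_i}\le\eta_1$. Part 4 of Proposition 4.1 provides $\bar y_\pm$ with $\psi(\bar y_\pm)=\bar y_\pm$. We thus have a continuous solution of (5.1) on $K_{T_i}$. By Lemma 2.2, almost surely on $\Omega_i'\cap\{|z_+|_{T_i}\le\eta_1,\ |z_-|_{T_i}\le\eta_1\}$,
$$
|y_\pm(T_i,0)|\le\varepsilon_i,\qquad|\zeta(T_i,0)|\le2^{1-i},\qquad|v(T_i,0)|\le2^{-i}. \tag{5.3}
$$

**Step 3: positivity.** Fix $\phi\in C_0^\infty(\mathbb R)$ with $0\le\phi\le\phi(0)=1$ and with nonnegative Fourier transform. A normalised convolution square of an even nonnegative bump function will do. For $k\in\mathbb N$, put $\phi_k(a)=\phi(ka)$. Let $\Xi$ be one of the countably many weights
$$
\phi_k(y_+-y_-),\qquad\phi_k(y_+)\,\phi_k(y_-)\,\phi_k(\zeta)\prod_{j=1}^{4(d+1)}\phi_k(v_j), \tag{5.4}
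$$
where the $v_j$ are the scalar coordinates of $v$, and all fields are evaluated at $(t,0)$.

Using a regular conditional law, define a random measure $\nu$ on $\mathbb R$, of mass at most one, and a function $\Theta_t$ by
$$
\hat\nu(\xi)=\int e^{i\xi a}\nu(da)=\mathbb E\big[\Xi\,e^{i\xi(y_+-y_-)}\,\big|\,\mathcal A\big],\qquad\Theta_t(\xi)=\mathbb E[\hat\nu(\xi)].
$$
We have
$$
0\le\hat\nu\le1. \tag{5.5}
$$
Indeed, for the second weight in (5.4), Step 1 shows that $\hat\nu(\xi)$ is a nonnegative multiple of $\big|\mathbb E[\phi_k(y_+)e^{i\xi y_+}\mid\mathcal A]\big|^2$. For the first weight, Fourier inversion of $\phi_k$ expresses $\hat\nu(\xi)$ as an integral of $\big|\mathbb E[e^{i(\xi+\eta)y_+}\mid\mathcal A]\big|^2$ against a nonnegative function of $\eta$.

Fix $\Xi$ and $t\in\mathcal T_0$, and put
$$
c=\tfrac12\,\mathbb P(|z_1|_t\le\eta_1)^2.
$$
This is positive by Lemma 2.1. Let $i$ be large, with $T_i=t$. Then (5.3) implies $\Xi\ge1/2$. Consequently, with $\Lambda=1/(2\varepsilon_i)$,
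$$
\nu([-1/\Lambda,1/\Lambda])\ge c\qquad\text{almost surely on }\Omega_i'.
$$
On this event, (5.5) and Fejér's identity give
$$
\int_{-\Lambda}^\Lambda\hat\nu(\xi)\,d\xi\ge\int_{-\Lambda}^\Lambda\Big(1-\frac{|\xi|}\Lambda\Big)\hat\nu(\xi)\,d\xi=\Lambda\int\Big(\frac{\sin(\Lambda a/2)}{\Lambda a/2}\Big)^2\nu(da)\ge\frac{c\Lambda}2.
$$
The interval $|\xi|\le c\Lambda/8$ contributes at most $c\Lambda/4$ to the left-hand side. Outside $\Omega_i'$, the function $\hat\nu$ is still nonnegative. Taking expectations and using (5.2), we obtain
$$
\int_{c\Lambda/8\le|\xi|\le\Lambda}\Theta_t(\xi)\,d\xi\ge\frac{c\Lambda}4\,\varepsilon_i^{M+1}.
$$
Hence there is $\xi_i$ with $|\xi_i|\ge c/(16\varepsilon_i)$ and $\Theta_t(\xi_i)\ge c\,\varepsilon_i^{M+1}/8$. Set $r=M+2$, and let $i\to\infty$ along the indices with $T_i=t$. Since $\varepsilon_i\to0$,
$$
\sup_{\xi\in\mathbb R}|\xi|^r\,\Theta_t(\xi)=\infty. \tag{5.6}
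$$

**Step 4: conclusion.** For each $\xi$, the map $t\mapsto\Theta_t(\xi)$ is continuous, by Lemma 2.2. The set of times at which (5.6) holds is therefore a countable intersection of open sets. Let $\mathcal T$ be the set of times at which (5.6) holds for all the weights (5.4). It contains the dense set $\mathcal T_0$, so it is residual.

Let $t\in\mathcal T$, and recall that $y_+-y_-=\sqrt2\,u_1$. Suppose that the density of $u_1(t,0)$ were of class $C^r$ near $0$. For the first weight in (5.4) and large $k$, $\Theta_t$ would be the Fourier transform of a compactly supported $C^r$ function. It would then be $O(|\xi|^{-r})$, contradicting (5.6).

Suppose that the density of $u(t,0)$ were of class $C^r$ near $0$. For the second weight and large $k$, $\Theta_t$ would be the restriction to a line of the Fourier transform of a compactly supported $C^r$ function on $\mathbb R^m$. This gives the same contradiction. $\square$

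**Remark.** The theorem concerns systems, and its proof uses this twice: the blocks of $v$ carry the space-time coordinates, and the pair $y_\pm$ provides the positivity (5.5). We have not proved the corresponding statement for a single equation. The estimates of Section 3 also use the spatial smoothness of the noise, so they do not cover Riesz kernels. The exponent $r$ obtained here is very large, and we have made no attempt to optimise it or the number of equations.

The threshold $d\ge11$ is that of the deterministic blow-up in [17]. For $d\le9$, deterministic systems with such nonlinearities are globally regular (see [2] and the appendix of [17]), so an unbounded cascade of this type should not be expected there. The present paper makes no claim about $4\le d\le10$.
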